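\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Coalescence, Persistence, and the Late-Time Autocorrelation
Exponent in Dilute Coarsening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the persistence exponent $\theta$ beyond leading order, and the
late-time autocorrelation exponent $\lambda$, for phase ordering at small
volume fraction $\epsilon$. We use Lifshitz-Slyozov-Wagner kinetics with
binary coalescence, and assume that its scaling state is stable. For locally
conserved dynamics in $d=3$, where only the bound $\lambda\geq 7/2$ was known,
we find $\lambda=5+O(1/\ln^2\epsilon)$, with log-periodic oscillations. For
globally conserved dynamics in $d\geq2$ we find
$\lambda\simeq d-d\ln 2/\ln(1/\epsilon)$. In both cases
$\theta\simeq\gamma_d\epsilon\,(1-c_d/\ln^2\epsilon)$, and we calculate $c_d$.
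These logarithmic terms do not depend on the coalescence kernel, and they
exceed the power-law corrections previously thought to be leading.
\end{abstract}
\maketitle

A mixture quenched into its two-phase region forms domains of size
$L\sim t^{1/z}$, with $z=3$ if the order parameter $\phi$ is locally conserved
(LC) and $z=2$ if it is only globally conserved (GC) \cite{Bray94,Sire95}.
The growth law does not say how quickly the pattern forgets its past. That is
described by the persistence and autocorrelation exponents, which are known
exactly in few cases above one dimension. One of these is the limit in which
the minority phase forms drops of vanishing volume fraction $\epsilon$, where
Lifshitz-Slyozov-Wagner (LSW) theory applies \cite{LS61,Wagner61}.

The persistence $P(t_1,t_2)\sim(t_1/t_2)^\theta$ is the fraction of space that
stays in one phase from $t_1$ to $t_2$ \cite{BMS13}. Lee and Rutenberg (LR)
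\cite{LR97} showed that $\theta\simeq\gamma_d\epsilon$, with
$\gamma_3\simeq0.50945$ for LC dynamics, and $\gamma_2^{GC}\simeq0.48797$,
$\gamma_3^{GC}\simeq0.62450$ for GC dynamics. Their LC prediction in $d=2$ was
later confirmed by experiment \cite{Soriano09}. For the next term LR obtained
$-0.14969\,\epsilon^{3/2}$ from diffusive screening in $d=3$, and they
expected $O(\epsilon^2)$ in the GC case.

The autocorrelation
$A(t_1,t_2)=\langle\phi({\bf r},t_1)\phi({\bf r},t_2)\rangle
-\langle\phi\rangle^2$ decays as $[L(t_1)/L(t_2)]^\lambda$ \cite{Fisher88}.
Sending $\epsilon\to0$ before $t_2/t_1\to\infty$ gives $\lambda=d$
\cite{Sire95,LR97}. The exponent proper requires the opposite order. For GC
dynamics it has been estimated by Gaussian closure and simulation
\cite{Sire95}. For LC dynamics Yeung, Rao and Desai (YRD) derived the bound
$\lambda\geq d/2+2$ \cite{YRD96}, and LR argued for a late crossover that
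respects it, but left the final exponent undetermined. Simulations of
symmetric mixtures give values above the bound \cite{YRD96,Midya15,Muller24}.
For quenches to a critical point, Sire found an exponent $d+2$ in solvable
conserved models and argued heuristically that it is general \cite{Sire04}
(see also \cite{Godreche04}). It comes from a factor $k^2$ at small wave
number, which has a counterpart below.

Our starting point is a result of Lifshitz and Slyozov \cite{LS61}: although
mergers of drops are rare, they shift the coarsening rate by order
$1/\ln^2\epsilon$. Herrmann, Niethammer and Vel\'azquez proved that the
corresponding scaling solution exists for an additive merger kernel, and
stressed that this shift outweighs those due to screening \cite{HNV09}.
Conti {\em et al.} developed the GC version of the theory and found that it
fits their simulations \cite{Conti02}. These works concern the size
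distribution at a single time. We know of no calculation of its relaxation
spectrum, or of $\theta$ or $\lambda$, with mergers included.

In this Letter we carry out these calculations, for GC dynamics in $d\geq2$ and
LC dynamics in $d=3$ \cite{d2}. We work within the kinetic theory with binary
mergers, treat fluctuations to linear order, and expand in $1/\ell$, where
$\ell\equiv\ln(1/\epsilon)$. The results are asymptotic solutions of that
theory, not theorems about a microscopic model. We take $t_1$ deep in the
scaling regime, so that thermal noise and initial fluctuations drop out, and
we {\em assume\/} that the scaling state is stable. For LC dynamics we verify
the stability of all modes with frequencies of order $1/\ell$, but not of the
faster ones. Our results are as follows.

For persistence we find
\begin{equation}\label{theta}
\theta=\gamma_d\,\epsilon\left[1-c_d/\ell^{2}+O(\ell^{-3})\right],
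\end{equation}
with $c_3\simeq13.8$ for LC dynamics. For GC dynamics
\begin{equation}\label{cGC}
c_d^{GC}=\tfrac23\pi^2d^2
\left[(d+1)\gamma_d^{GC}\,\Gamma(d)(e/d)^d-d\right],
\end{equation}
so that $c_2^{GC}\simeq18.5$ and $c_3^{GC}\simeq42.4$. The correction is larger
than $\epsilon^{3/2}$ or any other power beyond the first. We also express
$\theta$ in terms of the coarsening rate, to all orders in $1/\ell$.

For GC autocorrelations we find
\begin{equation}\label{lamGC}
\lambda=d-d\ln2/\ell+O(\ell^{-2}).
\end{equation}
Thus $\lambda=d$ is an intermediate asymptote here too. It ends when $L$ has
grown by a factor of order $\epsilon^{-1/d}$.

For LC autocorrelations in $d=3$, let $R_i$ be the critical radius at $t_i$.
We find that $A$ contains, with nonzero amplitude, the term
\begin{gather}
(R_1/R_2)^{5+\omega}\cos[\Omega\ln(R_2/R_1)+{\rm const}],\nonumber\\
\omega=\frac{20\pi^2}{\ell^2}+O(\ell^{-3}),\qquad
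\Omega=\frac{12\pi}{\ell}+O(\ell^{-2}),\label{osc}
\end{gather}
and no term that decays more slowly than $(R_1/R_2)^5$. The envelope of $A$
therefore has
\begin{equation}\label{lamLC}
5\leq\lambda\leq5+\omega,\qquad \lim_{\epsilon\to0}\lambda=5=d+2,
\end{equation}
well above the YRD value $7/2$. The upper limit in (\ref{lamLC}) is attained
unless one of the faster modes is damped even more weakly than at the rate
$\omega$.

We first set up the kinetic theory. A drop of radius $R$ obeys
$\dot R=\alpha R^{1-z}[(1+h)R/R_c-1]$, where $h({\bf r},t)$ is the relative
fluctuation of the supersaturation. Write $R_c^z=z\alpha t/g$, which defines
the dimensionless rate constant $g$, and let $x=R/R_c$ and $\tau=\ln R_c$.
Then $dx/d\tau=-U+hW$, with
\begin{equation}
U=x-g\,x^{1-z}(x-1),\qquad W=g\,x^{2-z}.
\end{equation}
The number $f$ of drops per unit $x$ and per volume $R_c^d$ satisfies
\begin{equation}\label{kin}
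\partial_\tau f=d\,f+\partial_x[(U-hW)f]+Q .
\end{equation}
Drops $x_a$ and $x_b$ merge into one of size $X=(x_a^d+x_b^d)^{1/d}$ at the
rate $d\nu=\frac12\kappa(x_a,x_b)f(x_a)f(x_b)\,dx_adx_b$. Hence, for any
function $b$,
\begin{equation}
\int Q\,b\,dx=\int d\nu\,[b],\quad [b]\equiv b(X)-b(x_a)-b(x_b).
\end{equation}
Merging on contact \cite{Conti02} gives
$\kappa=dV_d(x_a+x_b)^{d-1}\max\{0,\,x_a+x_b-U(x_a)-U(x_b)\}$ at $h=0$, where
$V_d$ is the volume of the unit ball. We need only that $\kappa$ is of order
one, and positive for pairs near the largest LSW size.

The local volume fraction is $V_d\int x^df\,dx=\epsilon(1+m)$. For GC dynamics
the constraining field is uniform, so $h=0$. For LC dynamics in $d=3$ the
diffusive current is $-\alpha\nabla h/R_c$, so a Fourier mode obeys
\begin{equation}\label{cons}
\partial_\tau m=-(k\xi)^2h,\qquad \xi^2=gR_c^2/\epsilon ,
\end{equation}
where $\xi$ is the screening length. A screening volume holds of order
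$\epsilon^{-1/2}$ drops, which is why fluctuations can be linearized. We omit
screening corrections to the growth law \cite{Marqusee84} and the resulting
diffusion in size \cite{Marder87}. They shift $g$ by powers of $\epsilon$,
which lie beyond all orders in $1/\ell$.

We next recall the scaling state \cite{LS61,HNV09} in the form that we need.
LSW theory has $g=g_c$, at which $U$ has a double zero $x_0$:
\begin{align*}
z=2:&\quad g_c=4,& x_0&=2,& U&=(x-2)^2/x;\\
z=3:&\quad g_c=\tfrac{27}4,& x_0&=\tfrac32,&
U&=(x+3)(x-\tfrac32)^2/x^2.
\end{align*}
Mergers create drops with $x>x_0$, which can dissolve only if $g<g_c$. Near
$x_0$ we then have
\begin{equation}\label{neck}
U\simeq c\,(x-x_0)^2+\frac{\pi^2}{cT^2},\qquad
T\equiv\frac{\pi x_0}{\sqrt{g_c-g}},
\end{equation}
with $c=\frac12$ for $z=2$ and $c=2$ for $z=3$. The travel time
$\sigma(x)=\int_1^xdx'/U$ is $O(1)$ for fixed $x<x_0$ and $T+O(1)$ for fixed
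$x>x_0$. Thus $T$ is the time needed to pass the bottleneck at $x_0$.

Since $U(1)=1$ and $Q=O(\epsilon^2)$, the stationary form of (\ref{kin})
integrates to
\begin{align}
Uf&=e^{-d\sigma}\Big[f(1)-\int_1^xe^{d\sigma}Q\,dx'\Big]\nonumber\\
&=f(1)e^{-d\sigma}+O(\epsilon^2).\label{stat}
\end{align}
At large $x$ we have $e^{-d\sigma}\sim x^{-d}$, so the volume is finite only
if the bracket vanishes at infinity. The loss part of $Q$ contributes
$O(\epsilon^2T)$ to it, which leaves
\begin{equation}\label{renew}
f(1)\doteq\int d\nu\,e^{d\sigma(X)} .
\end{equation}
Here and below $\doteq$ means that terms smaller by a power of $\epsilon$ are
dropped. Sizes above $x_*=2x_0$ need a further merger, so integrals may be cut
off at $x_*$ to this accuracy.

The left side of (\ref{renew}) is proportional to $\epsilon$ and the right side
to $\epsilon^2e^{dT}$. This gives the result of Lifshitz and Slyozov,
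\begin{equation}\label{T}
T=\ell/d+O(1),\qquad g_c-g\simeq(\pi x_0d/\ell)^2,
\end{equation}
in which $\kappa$ enters only the $O(1)$ term. Equation (\ref{renew}) also
shows that $E(\cdots)\equiv f(1)^{-1}\int d\nu\,e^{d\sigma(X)}(\cdots)$ is a
normalized average over mergers. Its exponential weights select
$x_a,x_b<x_0<X$, with $\sigma(x_a)$, $\sigma(x_b)$ and $\sigma(X)-T$ all of
order one.

Persistence now follows by the argument of LR. The majority phase dominates,
and because drop centers are uncorrelated, its persistent fraction decays at
the rate at which drops sweep out new volume. Between mergers $x$ decreases, so
a growing drop ($x>1$) has not yet shrunk and all the volume that it gains is
new. Mergers themselves sweep out only $O(\epsilon^2)$. The stationary equation
gives $d\,x^{d-1}(x-U)f=-(x^dUf)'-x^dQ$, so the rate per unit $\tau$ is
\[
z\theta\doteq V_d\int_1^\infty d\,x^{d-1}(x-U)f\,dx\doteq V_df(1).
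\]
Inserting (\ref{stat}) into $\epsilon=V_d\int x^df\,dx$ and integrating by parts
fixes $f(1)$, and
\begin{equation}\label{allorders}
\theta\doteq\frac{\epsilon}{zI(g)},\qquad
I(g)=\int_0^{x_*}x^{d-1}e^{-d\sigma(x)}dx .
\end{equation}
This relation holds to all orders in $1/\ell$ and does not contain $\kappa$.

At $g=g_c$ the factor $e^{-d\sigma}$ vanishes faster than any power as
$x\to x_0$, so we may expand under the integral. With (\ref{T}) this gives
(\ref{theta}), where $\gamma_d=1/[zI(g_c)]$ and
\begin{equation}\label{cd}
c_d=\pi^2x_0^2d^3\,\overline{\partial_g\sigma},\qquad
\partial_g\sigma=\int_1^x\frac{x'-1}{x'^{\,z-1}U^2}\,dx' .
\end{equation}
The bar is an average over $0<x<x_0$ with weight $x^{d-1}e^{-d\sigma}dx$ at
$g_c$. Since $\partial_g\sigma\geq0$, mergers lower $\theta$.

To evaluate (\ref{cd}), put $p=x/(x_0-x)$. For $z=2$ the weight is
$e^dp^{d-1}e^{-dp}dp/(1+p)$, and
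\[
24\,\partial_g\sigma=2p^3-3p^2+1=(1+p)(2p^2-5p+5)-4 .
\]
The remaining integrals are Gamma functions and give (\ref{cGC}). For $z=d=3$
the weight is $2e^{2-p}p^2(3p+2)^{-4/3}dp/(1+p)$, and
\[
\partial_g\sigma=\frac4{27}\int_2^p\frac{u^2(u-2)(u+1)}{(3u+2)^2}\,du .
\]
The trapezoid rule in $\ln p$ with step $\frac12$, applied by hand, gives
$I=0.6543$, which reproduces $\gamma_3$, and
$\overline{\partial_g\sigma}=0.0230$. Hence $c_3\simeq13.8$.

Autocorrelations require the linear response of the scaling state. Add a unit
delta function at size $x$ to $f$, hold $h=0$, and let $b_s(x)$ be the Laplace
transform in $\tau$ of the resulting change in volume fraction. It solves the
adjoint of the linearized Eq.~(\ref{kin}),
\[
(s-d)b_s+Ub_s'=V_dx^d+{\cal L}b_s,\qquad b_s(0)=0,
\]
where ${\cal L}b(x_a)=\int\kappa f(x_b)[b]\,dx_b$. Equivalently,
\begin{equation}\label{b}
b_s(x)=e^{(d-s)\sigma(x)}\!\int_0^x\!e^{-(d-s)\sigma}
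\big(V_dx'^d+{\cal L}b_s\big)\frac{dx'}U .
\end{equation}

We need $b_s$ in two ranges. If ${\rm Re}\,s<d$ and $e^{-sT}$ is bounded, the
integral in (\ref{b}) converges exponentially in $\sigma$ to a value
$\beta(s)$, so that $b_s=\beta e^{(d-s)\sigma}+O(1+|\beta|)$. Only the gain term
$b_s(X)$ is large enough to offset the factor $\epsilon$ in ${\cal L}$.
Substituting it, and using (\ref{stat}) to replace $e^{-d\sigma}/U$ by
$f/f(1)$, gives a closed equation for $\beta$ whose solution is
\begin{equation}\label{beta}
\beta(s)\doteq\frac{\mu(s)}{1-2E(e^{-s\Delta})},\qquad
\Delta=\sigma(X)-\sigma(x_a).
\end{equation}
Here $\mu(s)=V_d\int x^de^{-(d-s)\sigma}dx/U$, with
$\mu(0)\doteq\epsilon/f(1)$. The factor 2 arises because the added drop can be
either partner in a merger. In the second range the argument is $d-s$, with
$s=O(1/T)$. Then $b=O(T)$ and ${\cal L}b=O(\epsilon T)$, so
\begin{equation}\label{bd}
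b_{d-s}(x)=V_de^{s\sigma(x)}\int_0^xx'^de^{-s\sigma}\frac{dx'}U
+O(\epsilon T^2).
\end{equation}

In the scaling state every drop was born in a merger, and mergers are the
source of noise. To linear order they form a Poisson process of intensity
$R_c^{-d}d\nu$ per unit volume and unit $\tau$. Each adds
$R_c^d\,\delta({\bf r}-{\bf r}')$ times
$\delta(x-X)-\delta(x-x_a)-\delta(x-x_b)$ to $f$. Let $u$ and $v$ be the
responses of two observables to this last combination, inserted at time $\tau'$
with wave number $k$. Campbell's theorem \cite{vanKampen} gives their
cross-spectrum,
\begin{equation}\label{camp}
S_{uv}(k)=\int_{-\infty}^{\tau_1}\!d\tau'e^{d\tau'}\!\int d\nu\,
u(\tau_1;\tau')\,v(\tau_2;\tau').
\end{equation}
If $\chi_x$ is the Fourier transform of a ball of radius $x$, then for
$\phi=\pm1$ and $R_1\ll R_2$,
\begin{equation}\label{A}
A=4\epsilon\int\frac{d^dk}{(2\pi)^d}\int dx\,\chi_x(kR_2)\,S_{m,f(x)}(k).
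\end{equation}
A merger may be treated as occurring at a point. The last ones that matter
take place near $\tau_2-T$, and they move a drop center by only
$O(\epsilon^{1/d}R_2)$.

Consider first GC dynamics. Since $h=0$, the responses do not depend on $k$,
and their late-time behavior is set by the rightmost pole of (\ref{beta}). The
variable $\Delta=T+O(1)$ is positive and continuously distributed, so this pole
is real:
\begin{equation}\label{s0}
s_0=\ln2/T+O(T^{-2}).
\end{equation}
Replacing $V_dx^d$ in (\ref{b}) by any other test function changes only $\mu$.
The response of $f(x)$ is therefore a positive multiple of
$e^{(d-s_0)\sigma(X)}e^{s_0(\tau_2-\tau')}f(x)e^{s_0\sigma(x)}$. The $\tau'$
integral in (\ref{camp}) becomes a Laplace transform at $d-s_0$, and the $k$
integral in (\ref{A}) gives $R_2^{-d}$. Thus
\[
A\propto(R_1/R_2)^{d-s_0}\,E\big(e^{-s_0\sigma(X)}[b_{d-s_0}]\big).
\]
By (\ref{bd}), $[b_{d-s_0}]\simeq V_dx_0^dT/\ln2$, so the amplitude is positive
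and (\ref{lamGC}) follows. The meaning of (\ref{s0}) is that a drop at $t_2$
covers not one ancestor from $t_1$, but about $2^{(\tau_2-\tau_1)/T}$ of them.

For LC dynamics, with $d=z=3$, we also need the response $m=K*h$ to the
supersaturation. From (\ref{kin}), its Laplace transform is
\begin{equation}\label{Kdef}
\epsilon\hat K(s)=\int Wf\,b_s'\,dx+\int(\partial_hd\nu)\,[b_s].
\end{equation}
At $k=0$, Eq.~(\ref{cons}) keeps $m=0$. A merger then induces the field
\begin{equation}\label{h}
\hat h(s)=-[b_s]/\epsilon\hat K(s),
\end{equation}
and the relaxation modes of the scaling state are the zeros of $\hat K$. Our
stability assumption is that none has ${\rm Re}\,s>0$.

Take $s=O(1/T)$, and insert (\ref{stat}) and
$b_s=\beta e^{(3-s)\sigma}+O(1+|\beta|)$ into (\ref{Kdef}):
\begin{gather}
\hat K(s)=\frac{f(1)}\epsilon(3-s)\beta(s)\,[Y(s)+O(1)],\nonumber\\
Y(s)=\int_0^{x_*}\frac W{U^2}\,e^{-s\sigma}dx .\label{Y}
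\end{gather}
The $O(1)$ term collects the remainders in $f$ and $b_s$ and the last term of
(\ref{Kdef}). These are bounded because $\epsilon e^{3T}$ and $1/\beta$ are
bounded. In the bottleneck, (\ref{neck}) gives
$W/U\simeq w(\sigma)\equiv(9T^2/\pi^2)\sin^2(\pi\sigma/T)$, so to leading order
\begin{gather}
Y(s)\simeq\int_0^Tw\,e^{-s\sigma}d\sigma
=\frac{18\,(1-e^{-sT})}{s\,(s^2+4\pi^2/T^2)},\label{Y0}\\
\hat K\simeq\frac{3Y}{1-2e^{-sT}},\qquad
K(\tau)\simeq3\cdot2^{\lfloor\tau/T\rfloor}w(\tau).\label{K}
\end{gather}
The zeros of order $1/T$ are therefore simple and lie near $\pm2\pi in/T$, with
$n\geq2$. At these points $Y'$ is of order $T^4$.

Equation (\ref{Y0}) does not resolve the damping, but a contour argument does.
For $g<g_c$ the double zero of $U$ splits into a conjugate pair $x_\pm$, with
${\rm Im}\,x_+>0$. Let $\rho$ be the residue of $1/U$ at $x_+$. From
(\ref{neck}), ${\rm Im}\,\rho=-T/2\pi+O(1/T)$. The sum of the two residues is
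analytic in $g$, so
\[
2\,{\rm Re}\,\rho=\frac d{dx}\frac{x^2}{x+3}\Big|_{3/2}+O(T^{-2})
=\frac59+O(T^{-2}).
\]
Near $x_+$ we have $e^{-s\sigma}\propto(x-x_+)^{-s\rho}$. For $s=-n/\rho$ with
$n\geq2$, the integrand of $Y$ is thus analytic at $x_+$. The path may be lifted
onto a fixed arc ${\cal C}$ in the upper half plane, where $1/U$ and the
continuation of $\sigma$ are bounded. Hence $Y(-n/\rho)=O(1)$, and a zero of
$\hat K$ lies within $O(T^{-4})$ of $-n/\rho$:
\begin{equation}\label{sn}
{\rm Re}\,s_n=-\frac{10\pi^2n}{9T^2}+O(T^{-4}),\quad
{\rm Im}\,s_n\simeq-\frac{2\pi n}T .
\end{equation}
All these modes decay, whatever the kernel. The slowest is $s_*\equiv s_2$,
together with its conjugate. By (\ref{T}), $s_*=-\omega-i\Omega$ with the
values in (\ref{osc}).

We now follow this mode into $A$. For $k\xi_1\ll1$, Eq.~(\ref{cons}) gives the
early response $m(\tau_1)=-k^2\int^{\tau_1}\xi^2h\,d\tau$, with $h$ taken from
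(\ref{h}). At a later time $\tau$, but still with $k\xi\ll1$, the response $h$
contains the pole term
$-[b_{s_*}]e^{s_*(\tau-\tau')}/\epsilon\hat K'(s_*)$. In (\ref{camp}) the
$\tau'$ integral produces $\hat h(3-s_*)$, and the integral that defines
$m(\tau_1)$ produces $1/(5-s_*)$. The mode contributes
\begin{gather}
S_{mh}=H\,(k\xi_1)^2R_1^3\,e^{s_*(\tau-\tau_1)},\nonumber\\
H=-\frac{\int d\nu\,[b_{s_*}][b_{3-s_*}]}
{\epsilon^2(5-s_*)\hat K'(s_*)\hat K(3-s_*)}.\label{H}
\end{gather}
The subsequent evolution depends on $k$ only through $y=\ln(k\xi)$. The
solution that begins as $h=e^{s_*\tau}$ therefore has
$\delta f=e^{s_*\tau}G(x,y)$, with one function $G$ for all $k$. Setting
$q=kR_2$ in (\ref{A}), we obtain the term
\begin{gather}
A_*=4gHJ\,(R_1/R_2)^{5-s_*}+{\rm c.c.},\label{Astar}\\
J=\int\frac{d^3q}{(2\pi)^3}\,q^2\int dx\,\chi_x(q)\,G(x,y_2+\ln q),\nonumber
\end{gather}
where $y_2=\ln(\xi_2/R_2)=\frac32T+O(1)$ does not depend on time. It remains to
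show that $H$ and $J$ are finite and nonzero.

For $H$, Eqs.~(\ref{bd}) and (\ref{Kdef}) give
$\hat K(3-s_*)\simeq(V_3/\epsilon)\int x^3Wf\,dx/U$, which is positive and
finite. The numerator of (\ref{H}) is
$f(1)\beta(s_*)E(e^{-s_*\sigma(X)}[b_{3-s_*}])$ to the accuracy of $\doteq$,
and $e^{-s_*\sigma(X)}=1+O(1/T)$. Up to the negligible difference between $s_*$
and $-2/\rho$, the integrand of (\ref{bd}) is again analytic at $x_+$. For
$b_{3-s_*}(X)$ we lift the path over $x_0$ as before. On the lifted path
$e^{-s_*\sigma}\to1$, leaving $V_3\int x^3dx/U$ at $g=g_c$. The two parent terms
are real in this limit, because $x_a,x_b<x_0$. The imaginary part is then half
a residue:
\begin{equation}
{\rm Im}\,[b_{3-s_*}]\to-\pi V_3\frac d{dx}\frac{x^5}{x+3}\Big|_{3/2}=-7\pi^2 .
\end{equation}
It is the same for every merger selected by $E$, so it cannot average to zero.
Hence $H\neq0$ for any kernel.

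For $J$ we must pass through $k\xi\sim1$. Use $y$ as the time, and write
$h=e^{s_*y}+h_1$. The pure mode carries no volume, so $m=K*h_1$, and
(\ref{cons}) becomes the Volterra equation
\begin{equation}
[K(0)+e^{2y}]\,h_1+K'*h_1=-e^{(2+s_*)y}.
\end{equation}
Here $K(0)=(3V_3/\epsilon)\int x^2Wf\,dx>0$, and $K'(\tau)=O(1+\tau)$ for
$\tau=O(T)$. A power series in $e^{2y}$ gives $h_1=O(e^{2y})$ as
$y\to-\infty$. For $0<y\leq O(T)$, Gronwall's inequality gives
$h=O[(1+y)^2e^{-2y}]$. Both bounds are uniform in $T$. The field is thus
switched off in a time of order one around $y=0$: apart from a bounded pulse
there, $h_1=0$ for $y<0$ and $h_1=-e^{s_*y}$ for $y>0$. For $y$ of order $T$,
\begin{equation}\label{slope}
\partial_y\big(e^{-s_*y}m\big)=-K(y)e^{-s_*y}+O(T).
\end{equation}
The pulse gives the $O(T)$ term, since $K'$ and $s_*K$ are of that order.

For these slow perturbations $\delta f\simeq f\,m$, because a change of test
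function affects only $\mu(s)\simeq\mu(0)$. So $\partial_yG$ is $f(x)$ times
(\ref{slope}) at leading order, and further $y$ derivatives near $y_2$ are
smaller by $1/T$. We expand $G$ in $\ln q$ and use the Fourier transform
\[
\int\frac{d^3q}{(2\pi)^3}\,q^a\chi_x(q)
=\frac2\pi(1+a)\Gamma(a)\sin\frac{\pi a}2\;x^{-a},
\]
understood as a distribution. It vanishes at $a=2$, where its derivative with
respect to $a$ is $-3/x^2$. Therefore
\begin{equation}
J\simeq3K(y_2)e^{-s_*y_2}\int f(x)\,\frac{dx}{x^2}.
\end{equation}
The integral converges because $f\sim x^2$ at small $x$, and (\ref{K}) gives
$K(y_2)\simeq54T^2/\pi^2\neq0$. The unexpanded $J$ also converges. At large $q$
the field is off and $G$ grows only as $q^{s_0+\omega}$, which costs an
integrable factor $x^{-s_0-\omega}$. This establishes (\ref{osc}).

The other contributions to $A$ are of three kinds. (i) Every other zero $s$ of
$\hat K$ enters with the same factor $(k\xi_1)^2$, and gives the exponent
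$5-{\rm Re}\,s$. Stability makes this at least 5. (ii) The neutral mode
$m={\rm const}$ is excited only at order $k^2$, since mergers conserve volume.
It enters $S_{mh}$ at order $k^4$ and gives the exponent 7. (iii) Wave numbers
$k\gtrsim1/\xi_1$ give a correlation of range $\xi_1$ whose integral over space
is zero. This is seen only by drops smaller than $\xi_1$ at $t_2$. They form a
fraction of order $(\xi_1/R_2)^3$, which gives the exponent $6-s_0$. Nothing
decays more slowly than $(R_1/R_2)^5$, and (\ref{lamLC}) follows.

In summary, rare mergers control the leading corrections to the dilute-limit
exponents, through the time $T\simeq\ell/d$ that a merged drop spends in the
LSW bottleneck. They lower $\theta$ by a relative amount $c_d/\ell^2$ and lower
the GC autocorrelation exponent by $d\ln2/\ell$. For LC dynamics in $d=3$ they
produce weakly damped oscillatory modes. Together with the factor $k^2$ from
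conservation, these give $\lambda\to5$, so the YRD bound is not saturated.

The truncated expansions are quantitative only at very small $\epsilon$, and the
single cosine (\ref{osc}) separates from the modes with $n\geq3$ only when
$\ln(R_2/R_1)\gg T^2$. The results of LR remain the right description of
autocorrelations over shorter spans of time. The most accessible test of the
present theory is (\ref{allorders}), which relates two measurable numbers,
$\theta$ and $g$, with no adjustable parameter. Two questions remain open. The
first is to locate the zeros of $\hat K$ with $|s|\gg1/T$ for a realistic
kernel, which would test our stability assumption. The second is whether
$\lambda\geq d+2$ holds for conserved coarsening at all volume fractions. Our
derivation does not reach that case, and the value $\lambda=3.500(26)$ reported
for the two-dimensional Ising model \cite{Muller24} lies below $d+2$.

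\begin{thebibliography}{99}
\bibitem{d2} For LC dynamics in $d=2$ the growth law of a single drop already
has logarithmic corrections. We make no claim about that case.
\end{thebibliography}

\end{document}
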